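\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\ee}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp thresholds for the Novikov equation]{Sharp Thresholds for Uniqueness, Norm Inflation\\ and Existence for the Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which Sobolev exponents each of Hadamard's three requirements fails for the Novikov equation, on the line and on the circle. Solutions in $C([0,T];H^s)$ are unique if and only if $s\ge 13/10$. Below this exponent every nonzero smooth datum has a continuum of solutions, which are obtained by creating a cusp at the initial time. Smooth solutions exhibit norm inflation in $H^s$ if and only if $s\le 3/2$ and $s\ne1$, and they then do so near every datum. Finally, for $1\le s\le 3/2$ a generic datum in $H^s$ has no solution that stays bounded in $H^s$ for a positive time. Previously, non-uniqueness was known for $s<5/4$ and norm inflation for $s>5/4$.
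\end{abstract}

\maketitle

\section{Introduction and Results}\label{sec:1}

This paper concerns the initial value problem for the Novikov equation (NE)
\begin{align}
\label{NE}
&u_t+u^2u_x+\p_xD^{-2}\Big[u^3+\frac32uu_x^2\Big]+D^{-2}\Big[\frac12u_x^3\Big]=0,\\
\label{NE-data}
&u(x,0)=u_0(x),\qquad x\in\kk,
\end{align}
where $\kk$ is either $\rr$ or $\tor=\rr/2\pi\zz$, and $D^{-2}=(1-\p_x^2)^{-1}$. For each exponent $s$ we decide whether solutions exist in $H^s$, whether they are unique there, and whether a small change of the data can make their norm large in a short time.

The equation has the local form $(1-\p_x^2)u_t=u^2u_{xxx}+3uu_xu_{xx}-4u^2u_x$. It comes from Novikov's classification \cite{nov} of integrable relatives of the Camassa--Holm (CH) equation, and Hone and Wang \cite{hw} gave a matrix Lax pair for it. On the line it has the peakon solutions $\pm\sqrt c\,e^{-|x-ct|}$, and its smooth solutions conserve the $H^1$ norm. It is locally well-posed in $H^s(\kk)$ for $s>3/2$ \cite{hh}.

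Himonas, Holliman and Kenig \cite{hhk} used a collision of two peakons to prove ill-posedness for $s<3/2$. They obtained norm inflation for $5/4<s<3/2$ and non-uniqueness for $s<5/4$. At $s=5/4$ they showed that continuity or uniqueness fails, without deciding which. Norm inflation in $H^{3/2}(\rr)$ was then proved by Guo, Liu, Molinet and Yin \cite{glmy}; see also Geba, Himonas and Holliman \cite{ghh}. On the other hand, Chen, Chen and Liu \cite{ccl} showed that data in $H^1\cap W^{1,4}(\rr)$, a space containing $H^{5/4}(\rr)$, have exactly one global solution that satisfies an additional balance law for $u_x^4$. These results all point to $5/4$ as the dividing exponent. We show that it is the threshold neither for uniqueness nor for norm inflation.

By a \emph{weak solution} on $[0,T]$ we mean a function
\[
u\in L^\infty(0,T;H^1)\cap L^3(0,T;W^{1,3})
\]
that satisfies \eqref{NE} in the sense of distributions. The second space gives a meaning to the term $u_x^3$. Both conditions are automatic for $u\in C([0,T];H^s)$ when $s\ge7/6$. No entropy or energy condition is imposed. Our first result locates the threshold for uniqueness.

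\begin{theorem}[Uniqueness and non-uniqueness]\label{thm:uniq}
On the line and on the circle the following hold.

\noindent{\rm (a)} Two weak solutions with the same datum and with $u_x\in L^5(\kk\times(0,T))$ coincide. In particular, solutions in $L^\infty(0,T;H^s)$ are unique if $s\ge13/10$.

\noindent{\rm (b)} Let $u_0\in H^{13/10}\cap W^{1,\infty}$, $u_0\neq0$. There are $T>0$ and weak solutions $u^\kappa$, $0\le\kappa\le1$, with datum $u_0$, such that
\[
u^\kappa\in C([0,T];H^s)\quad\text{for all } s<13/10,
\]
and $u^\kappa(t)\ne u^{\kappa'}(t)$ whenever $\kappa\neq\kappa'$ and $0<t\le T$.
\end{theorem}

Part (b) applies to peakons and to every nonzero datum in $H^s$, $s>3/2$. The zero datum must be excluded, because all weak solutions conserve the $H^1$ norm (Lemma \ref{lem:balance}). The exponent $5$ in (a) is also optimal, since $u^\kappa_x\in L^\infty(0,T;L^q)$ for $2\le q<5$.

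The second result concerns smooth solutions only, so it does not depend on our notion of weak solution.

\begin{theorem}[Norm inflation]\label{thm:infl}
On the line and on the circle the following hold.

\noindent{\rm (a)} Let $s\le3/2$, $s\neq1$, $\phi\in H^s$ and $\ee>0$. There are $t_*\in(0,\ee)$ and a solution $u\in C([0,t_*];H^\infty)$ such that
\[
\|u(0)-\phi\|_{H^s}<\ee\qquad\text{and}\qquad\|u(t_*)\|_{H^s}>1/\ee .
\]
If $s<1$, the second norm may be replaced by the $H^\sigma$ norm for any given $\sigma\in\rr$.

\noindent{\rm (b)} In $H^1$, where conservation excludes inflation, continuity still fails. For every nonzero $\phi\in H^\infty$ there are $t_n\to0$ and solutions $u_n\in C([0,t_n];H^\infty)$ such that $u_n(0)\to\phi$ in $H^1$ and $\|u_n(t_n)-\phi\|_{L^\infty}\ge\frac12\|\phi\|_{L^\infty}$.
\end{theorem}

Thus the inflation index of NE, in the terminology of \cite{hhk}, is $1$, as it is for CH \cite{by}. The last result shows that existence fails too, however one tries to select among weak solutions.

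\begin{theorem}[Non-existence]\label{thm:nonex}
Let $1\le s\le3/2$. On the line and on the circle, the data $u_0\in H^s$ that have a weak solution in $L^\infty(0,T;H^s)$ for some $T>0$ form a meagre subset of $H^s$. If $s<5/4$, then even the data that have any weak solution form a meagre subset.
\end{theorem}

Together with \cite{hh}, the three theorems give the following table. In its last row the failure of existence merely reflects the definition of a weak solution.

\begin{center}
\begin{tabular}{c|c|c|c|c}
 & existence & uniqueness & continuity & norm inflation\\ \hline
$s>3/2$ & holds & holds & holds & no\\
$13/10\le s\le3/2$ & fails & holds & fails & yes\\
$1<s<13/10$ & fails & fails & fails & yes\\
$s=1$ & fails & fails & fails & no\\
$s<1$ & fails & fails & fails & yes
\end{tabular}
\end{center}

\smallskip
The exponents have a simple origin. Along a characteristic with label $\xi$, the slope is a quotient $b/a$, where $(a,b)$ solves a linear system, and the Jacobian of the flow is $a^4$. Hence
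\[
|u_x|^p\,dx=|b|^p\,a^{4-p}\,d\xi .
\]
This quantity grows under compression if $p>4$ and under expansion if $p<4$. The neutral case $p=4$ corresponds to $H^{5/4}$, and there we detect growth in a Lorentz norm. The case $p=5$ corresponds to $H^{13/10}$. It is the first one in which a simple zero of $a$ makes the time integral diverge, so that characteristics can be neither created nor destroyed.

Several of our tools are borrowed. Lagrangian systems for equations of this type go back to Bressan and Constantin \cite{bc} and Holden and Raynaud \cite{hr}. They were used for uniqueness of conservative solutions in \cite{bcz,ccl}, and our system \eqref{system} is a version of the one in \cite{ccl}. Estimates between non-unique characteristics were developed by Dafermos \cite{daf} and Jamr\'oz \cite{jam}, and the latter also studied energy accretion in weak solutions of CH \cite{jam2}. Liu and Sun \cite{ls} gave an integrability criterion, with exponent $3$, for energy conservation and uniqueness in the two-component CH system. Cusps formed by wave breaking in NE are analyzed in \cite{achs,kkks}. Compression of a concentrated bump, measured by an $L^p$ norm of the slope, was used for norm inflation in related equations by Li and Yu \cite{ly} and by Li, Wu, Yu and Zhang \cite{lwyz}. Guelmame and Houamed \cite{gh} used it to show that the dissipative solution of the Hunter--Saxton equation can leave $\dot H^s$ at once.

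The paper has the following plan. Section \ref{sec:2} contains the balance laws that hold for all weak solutions. In Section \ref{sec:3} we prove uniqueness for $s\ge13/10$, and in Section \ref{sec:4} we construct the solutions $u^\kappa$. In Section \ref{sec:5} we bound from below the norm of any weak solution that starts from a concentrated bump. This bound is used in Section \ref{sec:6} for norm inflation and in Section \ref{sec:7} for non-existence. The line and the circle are treated together.

\section{Balance laws along characteristics}\label{sec:2}

We view functions on $\tor$ as periodic functions on $\rr$. In both settings we then have $D^{-2}h(x)=\frac12\int_\rr e^{-|x-z|}h(z)\,dz$. Norms are taken over $\kk$. We shall often use the invariance of NE under translations and under $u\mapsto-u$.

For a weak solution $u$ we write $v=u_x$, $v_0=u_0'$, and
\begin{gather*}
A=u^3+\tfrac32uv^2,\qquad B=\tfrac12v^3,\\
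F=\p_xD^{-2}A+D^{-2}B,\qquad R=D^{-2}A+\p_xD^{-2}B,\qquad g=u^3-R .
\end{gather*}
Then $F_x=R-A$ and $R_x=F-B$, so NE and its derivative read
\begin{equation}\label{uv-eq}
u_t+u^2v=-F,\qquad v_t+(u^2v)_x=\tfrac32uv^2+g .
\end{equation}
For almost every $t$ the functions $F$ and $g$ are continuous in $x$, and
\begin{equation}\label{gamma}
\gamma(t)\doteq\|F(t)\|_{L^\infty}+\|g(t)\|_{L^\infty}\le C\big(\|u(t)\|_{H^1}^3+\|v(t)\|_{L^3}^3\big)\in L^1(0,T).
\end{equation}
Their $L^2$ norms obey the same bound, so $u_t\in L^1(0,T;L^2)$. Therefore $u$ is continuous in time with values in $L^2$ and, by interpolation, in $L^\infty$. In particular \eqref{NE-data} makes sense, and an essential bound for $\|u(t)\|_{H^s}$ holds at every time.

A \emph{characteristic} is a $C^1$ solution of $y'=u^2(y,t)$. By Peano's theorem, at least one passes through each point. The minimum and the maximum of two characteristics are characteristics. So any compact interval $I_0$ is the initial position of a moving interval $I_t=[y_1(t),y_2(t)]$ bounded by characteristics $y_1\le y_2$. The symbol $I_t$ always denotes such an interval.

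\begin{lemma}[Balance laws]\label{lem:balance}
Let $u$ be a weak solution.

\noindent{\rm (a)} Along every characteristic, $\frac{d}{dt}u(y(t),t)=-F(y(t),t)$.

\noindent{\rm (b)} The integral of $\beta(v,t)$ over $I_t$ is absolutely continuous in $t$, and
\begin{equation}\label{balance}
\frac{d}{dt}\int_{I_t}\beta\,dx=\int_{I_t}\Big[\beta_t+2uv\beta+\big(g-\tfrac12uv^2\big)\beta_v\Big]dx,
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $\beta$ is a smooth function of $v$ and of finitely many absolutely continuous functions of $t$, and $\beta=0$ for large $|v|$;
\item[(ii)] $\beta=v^j$ with $j=0,1,2$;
\item[(iii)] $\beta=v^j$ with $j=3,4$, provided that $v\in L^5(\kk\times(0,T))$.
\end{itemize}
For $\beta=v^j$ with $j\ge2$, the interval $I_t$ may be replaced by $\kk$.

\noindent{\rm (c)} The energy $E\doteq\|u(t)\|_{H^1}^2$ is constant.
\end{lemma}

\begin{proof}
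A superscript $\ee$ denotes mollification in $x$.

(a) The derivative of $u^\ee(y(t),t)$ is the value of $-F^\ee+u^2v^\ee-(u^2v)^\ee$ at $(y(t),t)$. Moreover,
\[
|u^2v^\ee-(u^2v)^\ee|(x)\le\frac C\ee\Big(\int_{x-\ee}^{x+\ee}|v|\Big)^2\le C\ee^{1/3}\|v\|_{L^3}^2 .
\]
We integrate in time and let $\ee\to0$, using \eqref{gamma}.

(b) Let $q=3$ in cases (i) and (ii), and $q=5$ in case (iii). Both $v$ and $(u^2)_x$ belong to $L^q(\kk\times(0,T))$. By the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{dl},
\[
r_\ee\doteq\p_x\big(u^2v^\ee-(u^2v)^\ee\big)\longrightarrow0\quad\text{in }L^{q/2}(\kk\times(0,T)).
\]
With $\beta$ and its derivatives evaluated at $(v^\ee,t)$, equation \eqref{uv-eq} gives
\[
\p_t[\beta]+\p_x[u^2\beta]=\beta_t+2uv(\beta-v^\ee\beta_v)+\beta_v\Big[\big(\tfrac32uv^2\big)^\ee+g^\ee+r_\ee\Big].
\]
Since $v^\ee$ is smooth in $x$ and the endpoints of $I_t$ move with speed $u^2$, the integral of the left side over $I_t$ equals $\frac d{dt}\int_{I_t}\beta(v^\ee,t)\,dx$.

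We have $|\beta_v|\le C(1+|v^\ee|)^{q-2}$, and $q/(q-2)$ is the exponent dual to $q/2$. So H\"older's inequality lets us pass to the limit, in $L^1(0,T)$, in the integrals of all terms on the right except $\beta_vg^\ee$. For that term we use dominated convergence in $t$. In cases (i) and (ii) this is allowed because $\gamma\in L^1$ and $v\in L^\infty(0,T;L^2)$. In case (iii) it is allowed because $\|v\|_{L^3}^3\le\|v\|_{L^2}^{4/3}\|v\|_{L^5}^{5/3}$, which puts both $\|v\|_{L^3}^3$ and $\gamma$ in $L^3(0,T)$. The limit is the right side of \eqref{balance}. The same argument works on $\kk$ when $j\ge2$; for $j=2$ we use $g\in L^1(0,T;L^2)$.

It remains to see that $\int\beta(v^\ee,t)\,dx\to\int\beta(v,t)\,dx$ for every $t$. In cases (i) and (ii) this holds because $v(t)\in L^2$. In case (iii) the functions $\|v^\ee(t)\|_{L^4}^4$ converge almost everywhere and their derivatives converge in $L^1(0,T)$. They are therefore uniformly bounded, and $v(t)\in L^4$ for every $t$.

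(c) We have $\frac d{dt}\int u^2=-2\int uF$ and, by (b), $\frac d{dt}\int v^2=\int(uv^3+2gv)$. Since
\[
\int gv=-\int Rv=\int uR_x=\int u\big(F-\tfrac12v^3\big),
\]
the two derivatives add up to zero.
\end{proof}

The next lemma says that the mass $v^4\,dx$ follows the Riccati equation $V'=g-\frac12uV^2$ as long as the slope stays finite. It requires no uniqueness of characteristics.

\begin{lemma}[Transport of slopes]\label{lem:window}
Let $u$ be a weak solution and $k_*>0$. Let $k_1<k_2$ be absolutely continuous on $[0,t_1]$, with $k_1\ge k_*$ throughout or $k_2\le-k_*$ throughout. Suppose that, for almost every $t$,
\begin{equation}\label{barriers}
k_1'\le g-\tfrac12uk_1^2\quad\text{and}\quad k_2'\ge g-\tfrac12uk_2^2\qquad\text{on }I_t .
\end{equation}
Then $m(t)\doteq\int_{I_t\cap\{k_1<v<k_2\}}v^4\,dx$ satisfies
\[
m(t_1)\ge m(0)\exp\Big(-\frac4{k_*}\int_0^{t_1}\gamma\,dt\Big).
\]
\end{lemma}

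\begin{proof}
Let $h$ be smooth and nondecreasing, with $h=0$ on $(-\infty,0]$ and $h=1$ on $[1,\infty)$. We apply \eqref{balance} to
\[
\beta=v^4\omega,\qquad \omega=h\Big(\frac{v-k_1}\ee\Big)h\Big(\frac{k_2-v}\ee\Big).
\]
The integrand on the right is $v^4\big[\omega_t+(g-\frac12uv^2)\omega_v\big]+4gv^3\omega$. The last term is at least $-4\gamma\beta/k_*$. The bracket vanishes outside the set where $k_1<v<k_1+\ee$ or $k_2-\ee<v<k_2$. On that set $\frac12uv^2$ differs from the corresponding $\frac12uk_i^2$ by $O(\ee)$, so \eqref{barriers} bounds the bracket below by a constant independent of $\ee$. The space-time measure of the set tends to zero with $\ee$. We apply Gronwall's inequality and let $\ee\to0$.
\end{proof}

\section{Uniqueness for $s\ge 13/10$}\label{sec:3}

Given functions $y,U,a,b$ of $(\xi,t)$, we set
\[
\cA=U^3a^4+\tfrac32Ua^2b^2,\qquad\cB=\tfrac12ab^3 .
\]
Writing $\varsigma=\operatorname{sgn}(\xi-\eta)$, we define
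\begin{equation}\label{nonlocal}
\begin{split}
\cF(\xi)&=\frac12\int_\rr e^{-\varsigma(y(\xi)-y(\eta))}\big(\cB(\eta)-\varsigma\cA(\eta)\big)\,d\eta,\\
\cR(\xi)&=\frac12\int_\rr e^{-\varsigma(y(\xi)-y(\eta))}\big(\cA(\eta)-\varsigma\cB(\eta)\big)\,d\eta,
\end{split}
\end{equation}
and $G=U^3-\cR$. The Lagrangian form of NE is the system
\begin{equation}\label{system}
y_t=U^2,\qquad U_t=-\cF,\qquad a_t=\tfrac12Ub,\qquad b_t=Ga .
\end{equation}

\begin{proposition}[Lagrangian representation]\label{prop:lagr}
Let $u$ be a weak solution with $v\in L^5(\kk\times(0,T))$. Then $v_0\in L^4$, and with an absolute constant $C$,
\begin{equation}\label{apriori}
\gamma(t)\le Ce^{CEt}E^{1/2}\big(E+\|v_0\|_{L^4}^2\big).
\end{equation}
Exactly one characteristic $y(\xi,t)$ starts at each point $\xi$, and $y(\cdot,t)$ is a locally absolutely continuous, increasing homeomorphism of $\rr$. Put $U=u(y,t)$. There are functions $a,b$, with $(a,b)=(1,v_0)$ at $t=0$, such that \eqref{system} holds, $\cF=F(y,t)$, $G=g(y,t)$, and
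\begin{equation}\label{moments}
v^j(y,t)\,y_\xi=a^{4-j}b^j,\qquad 0\le j\le4 .
\end{equation}
Moreover, for almost every $\xi$ we have $a(\xi,t)>0$ for all $t\in[0,T]$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:balance}, $v(t)\in L^4$ for all $t$ and $\frac d{dt}\|v\|_{L^4}^4=4\int gv^3$. Since $\|v\|_{L^3}^3\le E^{1/2}\|v\|_{L^4}^2$, estimate \eqref{gamma} gives
\[
\gamma\le CE^{1/2}\big(E+\|v\|_{L^4}^2\big),\qquad\frac d{dt}\|v\|_{L^4}^4\le CE\big(E^2+\|v\|_{L^4}^4\big).
\]
This proves \eqref{apriori}.

Next, \eqref{balance} gives
\[
\Big|\frac d{dt}\int_{I_t}(1+v^4)\,dx\Big|=\Big|\int_{I_t}(2uv+4gv^3)\,dx\Big|\le C\int_{I_t}(1+v^4)\,dx .
\]
Hence two characteristics that meet at one time coincide. It follows that $y(\cdot,t)$ is well defined, increasing and onto, and that
\[
y(\xi_2,t)-y(\xi_1,t)\le C\int_{\xi_1}^{\xi_2}(1+v_0^4)\,d\xi\qquad(\xi_1<\xi_2).
\]
So $y(\cdot,t)$ is locally absolutely continuous.

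Let $f_j=v^j(y,t)y_\xi$. In the variable $\xi$, identity \eqref{balance} for $\beta=v^j$ is the integral, over an arbitrary interval $[\xi_1,\xi_2]$, of
\begin{equation}\label{fj}
\p_tf_j=\tfrac{4-j}2\,Uf_{j+1}+j\,g(y,t)f_{j-1},\qquad f_j(\xi,0)=v_0^j(\xi),\qquad0\le j\le4 .
\end{equation}
So \eqref{fj} holds for almost every $\xi$, after each $f_j(\cdot,t)$ is changed on a null set. This linear system is closed, because the coefficients of $f_{-1}$ and $f_5$ vanish. Define $(a,b)$ by $a_t=\frac12Ub$ and $b_t=g(y,t)a$, with initial value $(1,v_0)$. The products $a^{4-j}b^j$ also solve \eqref{fj}, which proves \eqref{moments}. The substitution $z=y(\eta,t)$ in the kernel of $D^{-2}$ now gives $F(y,t)=\cF$ and $R(y,t)=\cR$. With Lemma \ref{lem:balance}(a) we obtain \eqref{system}.

Finally, \eqref{moments} gives
\[
\iint_{\{a\neq0\}}\frac{|b|^5}{|a|}\,dt\,d\xi\le\iint|v|^5\,dx\,dt<\infty .
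\]
Suppose that $a(\xi,\cdot)$ has a first zero $t_0\le T$. Then $b(\xi,t_0)\ne0$, since $(a,b)$ is a nonzero solution of a linear system, while $0<a\le C(t_0-t)$ on $[0,t_0)$. Thus the inner integral diverges for this $\xi$, which can happen only on a null set.
\end{proof}

We record a consequence for later use. Fix $\xi$, and suppose that $a>0$, $U\ge c>0$ and $|G|\le\bar\gamma$ on $[0,t_1]$. Then
\begin{equation}\label{riccati}
v_0(\xi)\ge-\max\Big\{\frac4{ct_1},\,2\sqrt{\bar\gamma/c}\Big\}.
\end{equation}
Otherwise $V=b/a$, which solves $V_t=G-\frac12UV^2$, would satisfy $V_t\le-\frac c4V^2$ and would reach $-\infty$ before time $t_1$.

\step{Proof of Theorem \ref{thm:uniq}(a).}
Let $(y,U,a,b)$ and $(\tilde y,\tilde U,\tilde a,\tilde b)$ represent the two solutions. Put $\rho=1+|v_0|$. By \eqref{system} and \eqref{apriori}, the functions $y-\xi$, $U$, $G$, $a/\rho$ and $b/\rho$ are bounded, and the same holds for the second solution. Let
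\[
\Delta(t)=\|y-\tilde y\|_{L^\infty}+\|U-\tilde U\|_{L^\infty}+\big\|(a-\tilde a)/\rho\big\|_{L^\infty}+\big\|(b-\tilde b)/\rho\big\|_{L^\infty}.
\]
The functions $\cA,\cB$ are bounded by $C\rho^4$, and their differences by $C\rho^4\Delta$. The kernels in \eqref{nonlocal} are bounded by $Ce^{-|\xi-\eta|}$, and their difference by $Ce^{-|\xi-\eta|}\Delta$. Since $v_0\in L^4$, the integral $\int e^{-|\xi-\eta|}\rho^4(\eta)\,d\eta$ is bounded in $\xi$. Hence $|\cF-\tilde\cF|+|G-\tilde G|\le C\Delta$, and \eqref{system} gives $\Delta(t)\le C\int_0^t\Delta$. So $\Delta=0$, and the solutions coincide. The last assertion follows from the embedding $H^{3/10}\subset L^5$. \qed

\section{Construction of cusp solutions and non-uniqueness for $s<13/10$}\label{sec:4}

Here we prove Theorem \ref{thm:uniq}(b). We may assume that $u_0(0)>0$. The idea is to insert at the origin an interval of additional labels and to activate them one after another. Each of them starts with zero length and infinite slope.

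\step{The Lagrangian problem.}
Let $N=[0,1]$ on the line, and $N=[0,1]+(2\pi+1)\zz$ on the circle. In the second case all unknowns, with $y-y_0$ in place of $y$, will have period $2\pi+1$ in $\xi$. Define
\[
y_0(\xi)=\int_0^\xi\mathbf 1_{\rr\setminus N}\,d\eta,\qquad
(\tau,a_*,b_*)(\xi)=
\begin{cases}
\big(0,\,1,\,v_0(y_0(\xi))\big),&\xi\notin N,\\
(\xi,\,0,\,\kappa),&\xi\in[0,1],
\end{cases}
\]
where $(\tau,a_*,b_*)$ is extended periodically on the circle. We solve
\begin{equation}\label{birth}
\begin{aligned}
y&=y_0+\int_0^tU^2\,dt',& U&=u_0(y_0)-\int_0^t\cF\,dt',\\
a&=\mathbf 1_{\{t\ge\tau\}}\Big(a_*+\frac12\int_\tau^tUb\,dt'\Big),\qquad& b&=\mathbf 1_{\{t\ge\tau\}}\Big(b_*+\int_\tau^tGa\,dt'\Big).
\end{aligned}
\end{equation}
We have $|y_0(\xi)-y_0(\eta)|\ge\frac12|\xi-\eta|-1$. So when $y-y_0$ is bounded, the kernel in \eqref{nonlocal} is at most $Ce^{-|\xi-\eta|/2}$. Consequently $\cF$ and $\cR$ are locally Lipschitz functions of $(y-y_0,U,a,b)$ in the supremum norm. The contraction principle gives a bounded measurable solution of \eqref{birth} on $[0,T]$, with $T\le1$ independent of $\kappa\in[0,1]$.

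If $y$ is Lipschitz in $\xi$, then differentiating \eqref{nonlocal} gives
\begin{equation}\label{FR-xi}
\cF_\xi=y_\xi\cR-\cA,\qquad\cR_\xi=y_\xi\cF-\cB .
\end{equation}
Also $|\cA|+|\cB|\le C(|U|+|b|)$, so Young's inequality gives $\|\cF\|_{L^2}+\|\cR\|_{L^2}\le C(\|U\|_{L^2}+\|b\|_{L^2})$. For small $T$, the Picard iterates therefore have uniform Lipschitz bounds for $y,U$ and uniform $L^2$ bounds for $U,b$. These bounds pass to the limit.

The functions $a^4$ and $a^3b$ are Lipschitz in $t$, even across $t=\tau$, because $a_*=0$ on $N$. They satisfy
\[
\p_t(a^4)=2Ua^3b,\qquad\p_t(a^3b)=\cA-\cR a^4 .
\]
By \eqref{birth} and \eqref{FR-xi}, the pair $(y_\xi,U_\xi)$ solves the same linear system, with the same initial values. Hence
\begin{equation}\label{compat}
y_\xi=a^4,\qquad U_\xi=a^3b .
\end{equation}
After decreasing $T$, we have $\frac12\le a\le2$ outside $N$, and $U\simeq u_0(0)$ on $N$. On $[0,1]$ it follows that
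\begin{equation}\label{newborn}
b\simeq\kappa,\quad a\simeq\kappa(t-\xi)\quad\text{if }\xi\le t,\qquad\qquad a=b=0\quad\text{if }\xi>t .
\end{equation}

\step{The Eulerian solution.}
By \eqref{compat}, $y(\cdot,t)$ is nondecreasing and onto, and $U$ is constant on every interval on which $y$ is constant. Thus the formula $u(y(\xi,t),t)=U(\xi,t)$ defines a continuous function $u=u^\kappa$ with $u(0)=u_0$. It is absolutely continuous in $x$, and $v(y,t)=b/a$ where $a>0$. Since
\[
\int u^2\,dx=\int U^2a^4\,d\xi,\qquad\int v^2\,dx=\int a^2b^2\,d\xi,\qquad\int|v|^3\,dx=\int a|b|^3\,d\xi,
\]
it is bounded in $H^1\cap W^{1,3}$. Both $\cA$ and $\cB$ vanish where $a=0$, so a change of variables gives $\cF=F(y,t)$. For $\varphi\in C_c^\infty(\rr)$ we get
\begin{align*}
\frac d{dt}\int u\varphi\,dx&=\frac d{dt}\int U\varphi(y)a^4\,d\xi
=\int\big[-\cF\varphi(y)a^4+U^3\varphi'(y)a^4+2U^2\varphi(y)a^3b\big]d\xi\\
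&=\int\big[-F\varphi+u^3\varphi'+2u^2v\varphi\big]dx=-\int(F+u^2v)\varphi\,dx .
\end{align*}
So $u$ is a weak solution.

\step{Regularity of the old part.}
Let $J$ be a component of $\rr\setminus N$. On $J$ we have $(a,b)=\Phi\cdot(1,v_0(y_0))$, where $\Phi(\xi,t)$ is the fundamental matrix of the last two equations in \eqref{system}. By \eqref{FR-xi} and \eqref{compat}, $U_\xi$ and $G_\xi$ are bounded in $L^2\cap L^\infty$, and hence so is $\Phi_\xi$. For $V=b/a$ and $\xi,\eta\in J$ we have
\[
|V(\xi)-V(\eta)|\le C|\Phi(\xi)-\Phi(\eta)|+C|v_0(y_0(\xi))-v_0(y_0(\eta))| .
\]
We describe $H^{3/10}$ by the Gagliardo double integral. Since $y_0$ is a translation on $J$, we see that $V$ is bounded in $H^{3/10}(J)$. Since $y(\cdot,t)$ is bi-Lipschitz on $J$, the function $v$ is bounded in $H^{3/10}(y(J,t))$. Extension by zero is bounded in $H^\sigma$ for $0\le\sigma<1/2$ \cite[Ch.~1, Theorem 11.4]{lm}. Thus the part of $v$ carried by $\rr\setminus N$ is bounded in $H^{3/10}(\kk)$, uniformly in $t$.

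\step{Regularity of the new part.}
This part is absent if $\kappa=0$, so let $\kappa>0$; constants may now depend on $\kappa$. The new part $w$ is the restriction of $v$ to the interval $(y(0,t),q(t))$, where $q(t)=y(t,t)$. For $0\le\xi\le t$, the pair $(a,b)$ solves a linear system whose coefficients and starting time are Lipschitz in $\xi$. So $a$ and $b$ are Lipschitz in $\xi$ there. Let $d=q(t)-x$. At $x=y(\xi,t)$, formulas \eqref{compat} and \eqref{newborn} give
\[
d\simeq(t-\xi)^5,\qquad|w|\le C(t-\xi)^{-1}\le Cd^{-1/5},\qquad|w_x|\le C(t-\xi)^{-6}\le Cd^{-6/5}.
\]
Let $0<h<1$. Points within distance $2h$ of an endpoint of the interval contribute at most $C\int_0^{4h}d^{-2/5}\,\mathrm{d}d$ to $\|w(\cdot+h)-w\|_{L^2}^2$. The other points contribute at most $Ch^2\int_h^\infty d^{-12/5}\,\mathrm{d}d$. Hence
\[
\|w(\cdot+h)-w\|_{L^2}\le Ch^{3/10},
\]
and $w$ is bounded in $H^\sigma$ for every $\sigma<3/10$, uniformly in $t$. Therefore $u\in L^\infty(0,T;H^s)$ for all $s<13/10$. Interpolation with $u\in C([0,T];L^2)$ gives $u\in C([0,T];H^s)$ for all $s<13/10$.

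\step{The solutions are distinct.}
Fix $t>0$. If $\kappa=0$, then $v(t)$ is bounded. If $\kappa>0$, then $v(t)$ is unbounded near exactly one point of $\kk$, namely $q(t)$. Put $U_*=U(t,t)$. As $\xi\uparrow t$ we have
\[
b\to\kappa,\qquad a\sim\tfrac12U_*\kappa\,(t-\xi),\qquad d\sim\tfrac15\big(\tfrac12U_*\kappa\big)^4(t-\xi)^5 .
\]
Consequently,
\[
\lim_{x\uparrow q(t)}\,(q(t)-x)\,u\,u_x^5=\tfrac25\kappa^4 .
\]
So $u^\kappa(t)$ determines $\kappa$, and Theorem \ref{thm:uniq} is proved. \qed

\medskip
Since $\int v^4\,dx=\int b^4\,d\xi$, the cusp injects the mass $v^4\,dx$ at the rate $\kappa^4$. This is why the solutions with $\kappa>0$ are not covered by the uniqueness theorem of \cite{ccl}.

\section{A lower bound for the norm}\label{sec:5}

In this section $1<s<3/2$, and $p\in(2,\infty)$ is given by $1/p=3/2-s$. We use the embedding of $H^{s-1}$ in the Lorentz space $L^{p,2}$ \cite{pe}, which follows by real interpolation from the usual Sobolev embeddings:
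\begin{equation}\label{lorentz}
\int_0^\infty\lambda\,\big|\{x\in\kk:|f(x)|>\lambda\}\big|^{2/p}\,d\lambda\le C_s\|f\|_{H^{s-1}}^2 .
\end{equation}
A \emph{profile} is a pair $(\Psi,\theta)$ with $\Psi\in C_c^\infty((-1,1))$, $\psi\doteq\Psi'\ge-1$ and $0<\theta<1$. To a profile we associate
\[
W=\frac\psi{1+\theta\psi},\qquad \mu(\lambda)=\lambda^{-4}\int_{\{2\lambda<|W|<3\lambda\}}\psi^4\,dz,\qquad\cN^2=\int_0^\infty\lambda\,\mu(\lambda)^{2/p}\,d\lambda .
\]
Here $W$ is the value at time $\theta$ of the solution of $W'=-W^2$ that starts from $\psi$.

\begin{lemma}[Choice of profile]\label{lem:profile}
The ratio $\cN/\|\Psi\|_{H^s(\rr)}$ is unbounded on the set of profiles.
\end{lemma}

\begin{proof}
{\bf Case $p<4$ (expansion).} Fix $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. For large $K$, let $\theta=1/2$ and
\begin{equation}\label{spike}
\psi(z)=K\chi(K^pz)-K^{1-p}\chi(z).
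\end{equation}
This function has mean zero and is at least $-1$, so it defines a profile. By scaling, $\|\Psi\|_{H^s}\le C\|\psi\|_{H^{s-1}}\le C$. For $|z|\le\frac12K^{-p}$ we have $\psi\ge K/2$, and $W\to2$ as $K\to\infty$. Hence $\mu(\lambda)\ge cK^{4-p}$ for $0.7\le\lambda\le0.9$, and $\cN\to\infty$.

{\bf Case $p\ge4$ (compression).} Fix $\Psi$ with $\psi\ge-1$ and $\psi(z)=-1+e^{-1/z^2}$ for $0<z<\frac12$. On that interval $|W|\to e^{1/z^2}-1$ as $\theta\uparrow1$. For large $\lambda$, the set where this limit lies in $(2\lambda,3\lambda)$ has length comparable to $(\log\lambda)^{-3/2}$. Two applications of Fatou's lemma give, for a large $\lambda_0$,
\[
\liminf_{\theta\uparrow1}\cN^2\ge c\int_{\lambda_0}^\infty\lambda^{1-8/p}(\log\lambda)^{-3/p}\,d\lambda=\infty .
\]
The divergence includes the case $p=4$, because $3/4<1$.
\end{proof}

Let $\phi\in H^\infty$ with $c_0\doteq\phi(0)>0$. Given a profile and $\delta>0$, we define for large $n$
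\begin{equation}\label{bump}
\ell_n=(\delta/n)^p,\qquad\phi_n(x)=\phi(x)+n\ell_n\Psi(x/\ell_n),\qquad t_n=\frac{2\theta}{c_0n}.
\end{equation}
On the circle, compactly supported bumps are always understood to be periodized. By scaling,
\begin{equation}\label{bump-size}
\|\phi_n-\phi\|_{H^s}\le C_s\delta\|\Psi\|_{H^s(\rr)},\qquad\|\phi_n-\phi\|_{H^1}\le Cn\ell_n^{1/2}\to0 .
\end{equation}

\begin{proposition}[Growth of weak solutions]\label{prop:growth}
For every $\ee>0$ one can choose the profile and $\delta$ so that $\|\phi_n-\phi\|_{H^s}<\ee$ for large $n$ and the following holds. If $u_n$ are any weak solutions on $[0,t_n]$ with
\begin{equation}\label{growth-hyp}
\|u_n(0)-\phi_n\|_{H^1}\le\ell_n\qquad\text{and}\qquad\int_0^{t_n}\gamma_n\,dt\to0,
\end{equation}
then $\liminf_{n\to\infty}\|u_n(t_n)\|_{H^s}>1/\ee$.
\end{proposition}

\begin{proof}
In view of \eqref{bump-size} and Lemma \ref{lem:profile}, it is enough to prove that
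\begin{equation}\label{growth}
\liminf_{n\to\infty}\|u_n(t_n)\|_{H^s}\ge c_s\,\delta\,\cN
\end{equation}
for every profile, with $c_s>0$ depending only on $s$.

Let $I_t$ start from $[-\ell_n,\ell_n]$. By Lemma \ref{lem:balance}(c), the $u_n$ are bounded in $H^1$. So they are uniformly H\"older continuous in $x$, and $|I_t|\to0$ uniformly on $[0,t_n]$. Lemma \ref{lem:balance}(a) and \eqref{growth-hyp} now give numbers $c_n^\pm\to c_0$ such that $c_n^-\le u_n\le c_n^+$ on $I_t$ for $0\le t\le t_n$.

Fix $\lambda>0$. The set $\{2\lambda<|W|<3\lambda\}$ is a union of at most two sets $\{\alpha_1<\psi<\alpha_2\}$, one for each sign of $\psi$. Here we may take
\[
\alpha_1\alpha_2>0,\qquad1+\theta\alpha_i>0,\qquad2\lambda\le\frac{|\alpha_i|}{1+\theta\alpha_i}\le3\lambda .
\]
For each of these sets, define $k_1,k_2$ by
\[
k_1'=-\tfrac12c_n^+k_1^2-\gamma_n,\qquad k_2'=-\tfrac12c_n^-k_2^2+\gamma_n,\qquad k_i(0)=n\alpha_i .
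\]
We rescale the time by $n$ and the unknowns by $1/n$. By continuous dependence for ordinary differential equations, the $k_i$ exist on $[0,t_n]$ for large $n$, and uniformly there
\[
\frac{k_i(t)}n-\frac{\alpha_i}{1+(t/t_n)\theta\alpha_i}\longrightarrow0 .
\]
They satisfy \eqref{barriers} with $k_*\simeq n$. So Lemma \ref{lem:window} gives $m(t_n)\ge(1-o(1))\,m(0)$.

By \eqref{growth-hyp}, $n^{-1}v_n(\ell_nz,0)\to\psi(z)$ in $L^2(-1,1)$. Fatou's lemma then shows that
\[
\liminf_{n\to\infty}\frac{m(0)}{n^4\ell_n}\ge\int_{\{\alpha_1<\psi<\alpha_2\}}\psi^4\,dz .
\]
The slopes counted by $m(t_n)$ satisfy $\lambda n<|v_n|<4\lambda n$ when $n$ is large. Adding the contributions of the two signs, we obtain
\[
\liminf_{n\to\infty}\ \ell_n^{-1}\big|\{|v_n(t_n)|>\lambda n\}\big|\ge4^{-4}\mu(\lambda).
\]
We insert this in \eqref{lorentz}, with $\lambda n$ in place of $\lambda$. Since $n^2\ell_n^{2/p}=\delta^2$, Fatou's lemma yields \eqref{growth}.
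\end{proof}

\section{Norm inflation for $s\le3/2$, $s\ne1$}\label{sec:6}

We now prove Theorem \ref{thm:infl}. By density and symmetry, we may assume that $\phi\in H^\infty$ and $c_0=\phi(0)=\|\phi\|_{L^\infty}>0$.

A datum $u_0\in H^\infty$ has a maximal solution $u\in C([0,T^*);H^\infty)$ \cite{hh}. If $T^*<\infty$, then $\|v(t)\|_{L^\infty}$ is unbounded on $[0,T^*)$, by the standard energy estimate $\frac d{dt}\|u\|_{H^k}\le C_k\|u\|_{W^{1,\infty}}^2\|u\|_{H^k}$. Proposition \ref{prop:lagr} applies to this solution, with $a>0$ everywhere and $v(y,t)=b/a$. By \eqref{apriori}, $a$ and $b$ are bounded on bounded time intervals. Therefore
\begin{equation}\label{continue}
T^*>t_1\quad\text{whenever}\quad\inf\{a(\xi,t):\xi\in\rr,\ 0\le t<\min(t_1,T^*)\}>0 .
\end{equation}

Let $\bar U=CE^{1/2}$ be a bound for $|u|$, and let $\Gamma$ be the integral over $[0,t_1]$ of the right side of \eqref{apriori}. Suppose that $t_1\bar U\Gamma\le1$. By \eqref{system}, the suprema in time of $a$ and $|b|$ satisfy $\bar a\le1+\frac12t_1\bar U\bar b$ and $\bar b\le|v_0|+\Gamma\bar a$. Hence $\bar a\le2+t_1\bar U|v_0|$. For $t\le t_1$ with $t<T^*$, it follows that
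\begin{equation}\label{short}
|U-u_0|\le\Gamma,\qquad|b-v_0|\le\Gamma\big(2+t_1\bar U|v_0|\big),\qquad|a-1|\le t_1\bar U\big(|v_0|+\Gamma\big).
\end{equation}

\step{Case $1<s<3/2$.}
Choose the parameters as in Proposition \ref{prop:growth}, take $u_0=\phi_n$, and use \eqref{short} on $[0,t_n]$. The energies are bounded and $\|v_0\|_{L^4}^2\le C(1+n^2\ell_n^{1/2})$. Thus
\[
\Gamma\le C\big(n^{-1}+n\ell_n^{1/2}\big)\to0 .
\]
Also $t_n|v_0|\le C$. So \eqref{short} gives $U=u_0+o(1)$ and $b=v_0+o(1)$. Integrating $a_t=\frac12Ub$, we find that uniformly
\[
a=1+\tfrac12t\,u_0v_0+o(1)=1+(t/t_n)\,\theta\,\psi(\xi/\ell_n)+o(1)\ge1-\theta-o(1).
\]
By \eqref{continue}, the solution is smooth on $[0,t_n]$. It satisfies \eqref{growth-hyp}, so $\|u(t_n)\|_{H^s}>1/\ee$ for large $n$.

\step{Case $s=3/2$.}
As in \cite{glmy}, we use data with a very negative slope at one point. We may assume that $\ee$ is small. Since $H^{1/2}\not\subset L^\infty$, for every $L$ there is $u_0\in H^\infty$ with $\|u_0-\phi\|_{H^{3/2}}<\ee$, $u_0(0)\ge c_0/2$ and $v_0(0)\le-L$. By Sobolev's inequality, the bound \eqref{apriori} does not depend on $L$. So there is $t_1<\ee$, independent of $L$, such that $U(0,t)\ge c_0/4$ for $t\le t_1$, $t<T^*$. For large $L$, \eqref{riccati} then forces $T^*\le t_1$.

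Fix such an $L$. By \eqref{continue}, there are points $(\xi_k,t_k)$ with $t_k<T^*$ and $a_k\doteq a(\xi_k,t_k)\to0$. By \eqref{FR-xi} and \eqref{moments}, $U_\xi$ and $G_\xi$ are bounded on $[0,T^*)$. Hence $a$ and $b$ are uniformly Lipschitz in $\xi$. Gronwall's inequality also gives $|a|+|b|\ge c>0$. Therefore, for some $r>0$ and all large $k$,
\[
\|v(t_k)\|_{L^5}^5=\int\frac{|b|^5}a\,d\xi\ge c'\int_0^r\frac{d\eta}{a_k+C\eta}\longrightarrow\infty .
\]
Since $H^{1/2}\subset L^5$, we conclude that $\|u(t_k)\|_{H^{3/2}}\to\infty$.

\step{Case $s<1$.}
Here the term $u_x^3$ transfers energy to low frequencies. It suffices to consider $0\le s<1$. Fix $\Psi\in C_c^\infty((-1,1))$ such that $\psi=\Psi'$ satisfies $\int\psi^3=-1$. Let $\Lambda\ge1+\|\phi\|_{H^1}$ and $0<\delta<1$, and set
\[
\ell=(\Lambda/n)^2,\qquad u_0=\phi+n\ell\,\Psi(x/\ell),\qquad t_1=\frac\delta{\Lambda n}.
\]
We let $n\to\infty$ with $\Lambda$ and $\delta$ fixed. Then $\|u_0-\phi\|_{H^s}\le C\Lambda\ell^{1-s}\to0$. For large $n$, and with constants depending only on $\Psi$, we have
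\[
E\le C\Lambda^2,\qquad\|v_0\|_{L^\infty}\le Cn,\qquad\|v_0\|_{L^4}^2\le C\Lambda n,\qquad\Gamma\le C\delta\Lambda .
\]
So $t_1\bar U\Gamma\to0$, and \eqref{short} gives $|a-1|\le C\delta$ and $|b-v_0|\le C\Lambda$. We fix $\delta$, independently of $\Lambda$, so small that $|a-1|\le\frac12$ and $|a-1|\int|\psi|^3\le\frac12$. Then $T^*>t_1$ by \eqref{continue}.

Let $\zeta\in C_c^\infty((-1,1))$ with $\zeta(0)=1$, and put $\varphi=\zeta-\zeta''$. By \eqref{uv-eq},
\[
\frac d{dt}\int u\varphi\,dx=\int\big(\tfrac13u^3\varphi'+A\zeta'\big)dx-\frac12\int\zeta(y)\,ab^3\,d\xi .
\]
The first integral is $O(1)$ as $n\to\infty$. So is the part of the second where $|\xi|>\ell$, because there $b=O(1)$ and $\int ab^2\le2E$. For $|\xi|\le\ell$ we have $\zeta(y)=1+o(1)$ and $b=n(\psi(\xi/\ell)+o(1))$. Therefore, for large $n$,
\[
\frac d{dt}\int u\varphi\,dx\ge\big(\tfrac14-o(1)\big)n^3\ell-O(1)\ge\tfrac15\Lambda^2n .
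\]
Integrating over $[0,t_1]$, we obtain
\[
\|u(t_1)\|_{H^\sigma}\|\varphi\|_{H^{-\sigma}}\ge\int u(t_1)\varphi\,dx\ge\tfrac15\delta\Lambda+\int\phi\varphi\,dx-o(1).
\]
We choose first $\Lambda$ and then $n$ large. This completes the proof of part (a).

\step{The case $s=1$.}
Let $\psi$ be given by \eqref{spike} with $p=3$, let $\Psi$ be its compactly supported primitive, and put $u_0=\phi+\Psi$. As $K\to\infty$ we have $\|\Psi\|_{H^1}\le CK^{-1/2}\to0$ and $\|v_0\|_{L^4}^2\le CK^{1/2}$. Let $t_1=\Lambda K^{-1/2}$, where $\Lambda$ is a constant to be chosen. Then $\Gamma=O(1)$ and $t_1\bar U\Gamma\to0$, so \eqref{short} gives
\[
|b-v_0|\le O(1)+o(1)|v_0| .
\]

Suppose that $\|u(t)-\phi\|_{L^\infty}<c_0/2$ for all $t\le t_1$ with $t<T^*$. For $|\xi|\ge K^{-3}$ we have $v_0=O(1)$, and so $a=1+o(1)$. For $|\xi|\le K^{-3}$ we have $y=o(1)$, and so $U\ge c_0/3$. There we also have $b\ge-O(1)$, and hence $a\ge1-o(1)$. Thus $T^*>t_1$ by \eqref{continue}. For $|\xi|\le\frac12K^{-3}$ we have $b\ge K/2$, and hence $a(\xi,t_1)\ge c_0Kt_1/12$. It follows that
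\[
E\ge\int a^2b^2\,d\xi\,\Big|_{t=t_1}\ge K^{-3}\Big(\frac{c_0Kt_1}{12}\Big)^2\Big(\frac K2\Big)^2=\Big(\frac{c_0\Lambda}{24}\Big)^2 .
\]
If $c_0\Lambda>24\|\phi\|_{H^1}$, this is false for large $K$. So $\|u(t)-\phi\|_{L^\infty}\ge c_0/2$ at some time $t\le t_1$ with $t<T^*$. This proves part (b). \qed

\section{Non-existence for $1\le s\le3/2$}\label{sec:7}

We prove Theorem \ref{thm:nonex} in three ranges. In the first two we find an explicit necessary condition on the datum.

\step{Case $1\le s<5/4$.}
Let $u$ be any weak solution, and let $I$ be a compact interval on which $u_0>0$. We claim that
\begin{equation}\label{necessary}
(v_0)_+\in L^4(I).
\end{equation}
Let $I_t$ start from $I$. By continuity there are constants $0<c_1\le c_2$ such that $c_1\le u\le c_2$ on $I_t$ for small $t$. With $\Gamma(t)=\int_0^t\gamma$ and $L>2$, put
\[
k_1(t)=\frac2{1+c_2t}-\Gamma(t),\qquad k_2(t)=\frac1{1/L+c_1t/2}+\Gamma(t).
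\]
Fix $t_1>0$, independent of $L$, so small that also $k_1\ge1$ on $[0,t_1]$. Then \eqref{barriers} holds, and Lemma \ref{lem:window} gives
\[
\int_{I\cap\{2<v_0<L\}}v_0^4\,dx\le e^{4\Gamma(t_1)}\Big(\frac2{c_1t_1}+\Gamma(t_1)\Big)^4|I_{t_1}| .
\]
Letting $L\to\infty$ proves \eqref{necessary}.

By the symmetry $u\mapsto-u$, every datum that has a weak solution therefore belongs to one of the countably many sets
\[
\Big\{f\in H^s:\int_I(\pm f')_+^4\,dx\le k\Big\},
\]
where $k\in\mathbb N$ and $I$ is a nondegenerate interval with rational endpoints. These sets are closed by Fatou's lemma. They also have empty interior. Indeed, let $x_0$ be interior to $I$, and let $\Psi$ be a smooth cutoff of $\pm\operatorname{sgn}(x-x_0)|x-x_0|^{3/4}$. Then $\Psi\in H^s$, and $\phi+\ee\Psi$ lies outside the set for every smooth $\phi$ and every $\ee>0$.

\step{Case $13/10\le s\le3/2$.}
A weak solution in $L^\infty(0,T;H^s)$ has $v\in L^5(\kk\times(0,T))$. Let $u_0>0$ on a compact interval $I$. Then $U\ge c>0$ on $I\times[0,t_1]$ for some $t_1>0$. By Proposition \ref{prop:lagr} and \eqref{riccati}, $v_0$ is essentially bounded below on $I$. Hence every datum that has such a solution belongs to one of the countably many closed sets
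\[
\big\{f\in H^s:\pm f'\ge-k\ \text{ a.e. on }I\big\}.
\]
As before, these sets have empty interior, because $H^{1/2}$ contains compactly supported functions of mean zero that are unbounded on $I$, from above or from below as we wish.

\step{Case $5/4\le s<13/10$.}
Let $X_k$ be the set of data that have a weak solution on $[0,1/k]$ with $\|u(t)\|_{H^s}\le k$ there. It suffices to show that each $X_k$ is nowhere dense.

Otherwise the closure of some $X_k$ contains a ball of radius $\ee<1/k$. We may assume that its center $\phi$ is smooth and that $\phi(0)>0$. The functions $\phi_n$ of Proposition \ref{prop:growth} lie in this ball. So there are data $u_n(0)\in X_k$ with $\|u_n(0)-\phi_n\|_{H^1}\le\ell_n$. Since $H^s\subset W^{1,3}$, the corresponding solutions satisfy $\gamma_n\le Ck^3$, and \eqref{growth-hyp} holds. Proposition \ref{prop:growth} gives $\|u_n(t_n)\|_{H^s}>1/\ee>k$ for large $n$, which is a contradiction. This completes the proof of Theorem \ref{thm:nonex}. \qed

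\begin{thebibliography}{99}

\bibitem{achs} S. J. Armstrong, G. Chen, T. Huang and Y. Shen, \emph{Regularity of structurally stable cusp singularities for two families of quasilinear wave-type equations}, arXiv:2609.12926.

\bibitem{bcz} A. Bressan, G. Chen and Q. Zhang, \emph{Uniqueness of conservative solutions to the Camassa--Holm equation via characteristics}, Discrete Contin. Dyn. Syst. 35 (2015), 25--42.

\bibitem{bc} A. Bressan and A. Constantin, \emph{Global conservative solutions of the Camassa--Holm equation}, Arch. Ration. Mech. Anal. 183 (2007), 215--239.

\bibitem{by} P. Byers, \emph{Existence time for the Camassa--Holm equation and the critical Sobolev index}, Indiana Univ. Math. J. 55 (2006), 941--954.

\bibitem{ccl} G. Chen, R. M. Chen and Y. Liu, \emph{Existence and uniqueness of the global conservative weak solutions for the integrable Novikov equation}, Indiana Univ. Math. J. 67 (2018), 2393--2433.

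\bibitem{daf} C. M. Dafermos, \emph{Generalized characteristics and the Hunter--Saxton equation}, J. Hyperbolic Differ. Equ. 8 (2011), 159--168.

\bibitem{dl} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{ghh} D.-A. Geba, A. A. Himonas and C. Holliman, \emph{Ill-posedness in the critical Sobolev space for the $b$-Novikov equation}, arXiv:2605.05033.

\bibitem{gh} B. Guelmame and H. Houamed, \emph{Strong ill-posedness in critical and subcritical regimes for the Hunter--Saxton equation}, arXiv:2609.02523.

\bibitem{glmy} Z. Guo, X. Liu, L. Molinet and Z. Yin, \emph{Ill-posedness of the Camassa--Holm and related equations in the critical space}, J. Differential Equations 266 (2019), 1698--1707.

\bibitem{hh} A. A. Himonas and C. Holliman, \emph{The Cauchy problem for the Novikov equation}, Nonlinearity 25 (2012), 449--479.

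\bibitem{hhk} A. A. Himonas, C. Holliman and C. Kenig, \emph{Construction of 2-peakon solutions and ill-posedness for the Novikov equation}, SIAM J. Math. Anal. 50 (2018), 2968--3006.

\bibitem{hr} H. Holden and X. Raynaud, \emph{Global conservative solutions of the Camassa--Holm equation: a Lagrangian point of view}, Comm. Partial Differential Equations 32 (2007), 1511--1549.

\bibitem{hw} A. N. W. Hone and J. P. Wang, \emph{Integrable peakon equations with cubic nonlinearity}, J. Phys. A 41 (2008), 372002.

\bibitem{jam} G. Jamr\'oz, \emph{Transfer of energy in Camassa--Holm and related models by use of nonunique characteristics}, arXiv:1605.03218.

\bibitem{jam2} G. Jamr\'oz, \emph{On measures of accretion and dissipation for solutions of the Camassa--Holm equation}, arXiv:1611.10129.

\bibitem{kkks} Y. Kim, D. Koo, B. Kwon and W. Shim, \emph{Stable $C^{7/9}$ cusp formation for the Novikov equation}, arXiv:2608.29236.

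\bibitem{lwyz} J. Li, X. Wu, Y. Yu and S. Zhang, \emph{Blow-up and norm inflation for the generalized Camassa--Holm equation}, arXiv:2611.39322.

\bibitem{ly} J. Li and Y. Yu, \emph{Norm inflation and low-regularity ill-posedness for the rod equation}, arXiv:2604.12423.

\bibitem{lm} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}, Springer, 1972.

\bibitem{ls} J. Liu and Z. Sun, \emph{Energy conservation of weak solutions and an Onsager-type criterion for the two-component Camassa--Holm system}, arXiv:2609.28034.

\bibitem{nov} V. Novikov, \emph{Generalizations of the Camassa--Holm equation}, J. Phys. A 42 (2009), 342002.

\bibitem{pe} J. Peetre, \emph{Espaces d'interpolation et th\'eor\`eme de Soboleff}, Ann. Inst. Fourier 16 (1966), 279--317.

\end{thebibliography}

\end{document}
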